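\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def \Z{\mathbb{Z}}
\def \R{\mathbb{R}}
\def \E{\mathcal{E}}
\def \O{\mathcal{O}}
\def \X{\mathfrak{X}}
\def \U{\mathfrak{U}}
\def \B{\widetilde{\mathfrak{B}}}
\def \p{\mathfrak{p}}
\def \aff{\textup{aff}}
\def \sph{\textup{sph}}
\def \Spec{\operatorname{Spec}}
\def \GL{\operatorname{GL}}
\def \val{\operatorname{val}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{THM}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Toric vector bundles over a discrete valuation ring]{A short proof of the classification of toric vector bundles over a discrete valuation ring}
\author{Claude}
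\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaveh, Manon and Tsvelikhovskiy showed that toric vector bundles on a toric scheme over a discrete valuation ring are equivalent to integral graded piecewise linear maps from its fan to the total extended building of a general linear group. We give a short, self-contained proof. The bundle of such a map is defined by a single formula, and one application of the non-Archimedean inequality accounts for both the morphisms and the gluing. All cones are treated alike, and Klyachko's classification over a field is not assumed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Toric varieties are among the few spaces on which a large class of vector bundles can be described by linear algebra. Over a field, the torus equivariant bundles, or \emph{toric vector bundles}, were classified by Kaneyama \cite{Kaneyama} using cocycles and by Klyachko \cite{Klyachko} using filtrations indexed by the rays of the fan. Payne \cite{Payne} extended these filtrations to all points of the fan, and Kaveh and Manon \cite{KM-tpb, KM-val} viewed the result as a piecewise linear map to the extended Tits building.

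Over a discrete valuation ring, toric schemes and their equivariant line bundles go back to Mumford (\cite[Chapter IV, \S 3]{KKMS}, see also \cite[Chapter 3]{BPS}). Bundles of arbitrary rank were classified by Kaveh, Manon and Tsvelikhovskiy \cite{KMT}. Their theorem has since been applied to equivariant Chern classes \cite{BKM} and to bundles on $T$-varieties of complexity one \cite{DGKM}. The purpose of this paper is to give a simpler proof of it.

To state the theorem, let $\O$ be a discrete valuation ring with fraction field $K$, and let $T$ be a split torus over $\O$ with character lattice $M$ and cocharacter lattice $N$. A fan $\Sigma$ in $N_\R \times \R_{\geq 0}$ defines a toric scheme $\X_\Sigma$. Its slices at heights $0$ and $1$ are a fan $\Sigma_0$ and a polyhedral complex $\Sigma_1$. For a finite dimensional $K$-vector space $E$, the total extended building $\B(E)$ consists of the additive norms on $E$ of all levels $m \geq 0$. Level $0$ is the extended Tits building $\B_\sph(E)$, and level $1$ is the extended Bruhat-Tits building $\B_\aff(E)$. The definitions are recalled in Sections \ref{sec-toric} and \ref{sec-norms}.

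\begin{THM}[{\cite[Section 4.3]{KMT}}] \label{th-intro}
For every fan $\Sigma$ in $N_\R \times \R_{\geq 0}$, the toric vector bundles on $\X_\Sigma$ and the integral graded piecewise linear maps $\Phi: |\Sigma| \to \B(E)$, with $E$ varying, form equivalent categories. Restricting a bundle to the generic fiber corresponds to restricting $\Phi$ to $|\Sigma_0|$.

If $\Sigma$ is complete, both categories are equivalent to that of integral piecewise affine maps $\Phi_1: |\Sigma_1| \to \B_\aff(E)$, and the generic fiber corresponds to the linear part of $\Phi_1$.
\end{THM}

The proof in \cite{KMT}, which is the only one we know of, starts from a bundle and reduces to the rays of $\Sigma$. The rays at height $0$ carry filtrations, which are handled by Klyachko's theory. The other rays carry families of $\O$-lattices, and each lattice sees a norm only after rounding. Two lemmas on ceilings of norms, one for gluing and one for morphisms, undo the rounding. One must also pass from vertices and recession directions back to whole polyhedra.

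We go from maps to bundles instead, and we never reduce to rays. Given $\Phi$, we declare the sections over the chart of a cone $\sigma$ to be
\begin{equation} \label{equ-P}
P_\sigma(\Phi) = \bigoplus_{u \in M} \chi^{-u} \cdot \{ e \in E \mid \Phi(x,m)(e) \geq \langle u, x \rangle \text{ for all } (x,m) \in \sigma \}.
\end{equation}
This module has an evident basis, and testing on that basis shows that inclusions of modules are the same as inequalities of norms on all of $\sigma$ (Lemma \ref{lem-key}). This describes the morphisms. Applied to the identity of $E$, it also shows that the maps obtained from local trivializations of a bundle agree on common faces. Thus gluing needs no argument of its own, and lattices, rounding, the two kinds of rays and the appeal to the field case all drop out. We also prove the two steps that \cite{KMT} leaves to the reader, namely the construction of a bundle from a map and the extension of a piecewise affine map to height $0$.

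The ingredients have a history. The plan of trivializing on each chart and then comparing is Klyachko's, and \cite{KMT} follows it too. The language of graded modules, and the derivation of local triviality from the graded Nakayama lemma, are as in Perling's treatment over a field \cite{Perling}. An \'etale local splitting theorem over logarithmic bases is proved in \cite{BCW}. Formula \eqref{equ-P} is modeled on the classical description of the sections of a toric line bundle. Descriptions of this kind in higher rank appear in \cite{KM-val} and \cite{DGKM}, as consequences of the classification. What we add is that taking \eqref{equ-P} as the definition proves the classification.

\bigskip
\noindent{\bf Notation:}
\begin{itemize}
\item $\val: K \to \Z \cup \{\infty\}$ is the valuation and $\varpi$ is a uniformizer. We put $m \val(0) = \infty$ for every $m \geq 0$, including $m=0$.
\item $K[M] = \bigoplus_{u \in M} K\chi^u$ and $E[M] = K[M] \otimes_K E = \bigoplus_{u \in M} \chi^u E$, graded by $\deg \chi^u = u$. A linear map $F: E \to E'$ and its extension $E[M] \to E'[M]$ have the same name.
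\item Vector spaces $E$, $E'$ are finite dimensional over $K$. Fans are finite and consist of strongly convex rational polyhedral cones.
\item $|\Sigma|$ is the support of $\Sigma$, and $\Sigma$ is \emph{complete} if $|\Sigma| = N_\R \times \R_{\geq 0}$. We identify $N_\R \times \{1\}$ with $N_\R$.
\end{itemize}

\section{Preliminaries on toric schemes and equivariant bundles} \label{sec-toric}

\subsection{Toric schemes} \label{subsec-toric}
We recall the construction of $\X_\Sigma$ (\cite[Chapter IV, \S 3]{KKMS}, \cite[Section 3.5]{BPS}). For $\sigma \in \Sigma$, the graded ring $R_\sigma \subset K[M]$ is the $\O$-span of the monomials $\varpi^k \chi^u$ with $(u,k) \in \sigma^\vee \cap (M \times \Z)$. Since $m \geq 0$ on $\sigma$, this means that for $\lambda \in K$,
\begin{equation} \label{equ-R}
\lambda \chi^u \in R_\sigma \iff m \val(\lambda) + \langle u, x \rangle \geq 0 \text{ for all } (x,m) \in \sigma.
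\end{equation}
In particular $R_{\{0\}} = K[M]$, and the degree zero part of $R_\sigma$ is $K$ or $\O$, so it is a local ring.

If $\tau$ is the face of $\sigma$ cut out by $(u,k) \in \sigma^\vee \cap (M \times \Z)$, then $R_\tau$ is obtained from $R_\sigma$ by inverting $\varpi^k\chi^u$. The scheme $\X_\Sigma$ is glued from the charts $\U_\sigma = \Spec(R_\sigma)$, with $\U_\sigma \cap \U_{\sigma'} = \U_{\sigma \cap \sigma'}$, and $T$ acts through the gradings. Taking $(u,k) = (0,1)$ shows that the generic fiber $\X_\eta$ is the union of the $\U_\sigma$ with $\sigma \in \Sigma_0$. This is the toric variety of $\Sigma_0$ over $K$. We write $x_0$ for the identity of the torus $\U_{\{0\}} = T_K$.

\subsection{Toric vector bundles as graded modules} \label{subsec-modules}
A \emph{toric vector bundle} is a $T$-linearized locally free sheaf $\E$ of finite rank on $\X_\Sigma$, and morphisms are the equivariant maps of sheaves of modules. We use the standard dictionary between actions of $T$ and $M$-gradings (\cite[Expos\'e I, 4.7.3]{SGA3}). Under it, a toric vector bundle on $\U_\sigma$ is a finitely generated projective $R_\sigma$-module with a compatible $M$-grading, morphisms preserve degrees, and restriction to the chart of a face is localization.

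Put $P_\sigma = H^0(\U_\sigma, \E)$. As every $\chi^u$ is a unit of $K[M]$, we have $P_{\{0\}} = E[M]$, where $E$ is the degree zero part of $P_{\{0\}}$. Evaluation at $x_0$ identifies $E$ with the fiber $\E_{x_0}$. The degree preserving $K[M]$-linear maps $E[M] \to E'[M]$ are the extensions of linear maps $E \to E'$. Each $P_\sigma$ is torsion free, so it embeds in its localization $E[M]$. We may therefore describe the category of toric vector bundles as follows.
\begin{itemize}
\item An object is a vector space $E$ with finitely generated projective graded $R_\sigma$-submodules $P_\sigma \subset E[M]$, $\sigma \in \Sigma$, such that
\begin{equation} \label{equ-family}
P_{\{0\}} = E[M] \quad \text{and} \quad P_\tau = R_\tau P_\sigma \text{ whenever $\tau$ is a face of $\sigma$}.
\end{equation}
\item A morphism is a linear map $F: E \to E'$ with $F(P_\sigma) \subset P'_\sigma$ for all $\sigma \in \Sigma$.
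\end{itemize}
Every such family does glue to a bundle. Indeed, $R_\tau P_\sigma$ is the localization $R_\tau \otimes_{R_\sigma} P_\sigma$, and the cocycle condition holds because all identifications are equalities inside $E[M]$.

\section{Preliminaries on additive norms and piecewise linear maps} \label{sec-norms}
The definitions in this section are those of \cite[Sections 2 and 4.2]{KMT}, written in coordinates.

\begin{definition}[Additive norms]
For $m \geq 0$, a \emph{level $m$ additive norm} on $E$ is a function $v: E \to \R \cup \{\infty\}$ that is infinite exactly at $0$ and satisfies
$$v(\lambda e) = m \val(\lambda) + v(e), \qquad v(e + e') \geq \min\{v(e), v(e')\}$$
for $\lambda \in K$ and $e, e' \in E$. These norms form a set $\B_m(E)$. We put $\B(E) = \bigsqcup_{m \geq 0} \B_m(E)$, $\B_\sph(E) = \B_0(E)$ and $\B_\aff(E) = \B_1(E)$. The \emph{extended apartment} of a basis $b_1, \ldots, b_r$ consists of the norms with $v(\sum_i \lambda_i b_i) = \min_i v(\lambda_i b_i)$ for all $\lambda_i \in K$. The coordinates $(v(b_1), \ldots, v(b_r), m)$ identify it with $\R^r \times \R_{\geq 0}$.
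\end{definition}

Consider a level preserving map $\Phi$ from a cone $\sigma$ to an extended apartment that is given by integral linear forms in these coordinates. Then $\Phi(x,m)(b_i) = \langle u_i, x \rangle + k_i m$ with $u_i \in M$ and $k_i \in \Z$. Replacing $b_i$ by $\varpi^{-k_i} b_i$ makes $k_i = 0$, so nothing is lost in the following formulation.

\begin{definition}[Graded piecewise linear maps]
A map $\Phi: \sigma \to \B(E)$ is \emph{integral linear} if there are a basis $b_1, \ldots, b_r$ of $E$ and $u_1, \ldots, u_r \in M$ such that, for all $(x,m) \in \sigma$, $\Phi(x,m)$ is the level $m$ norm
\begin{equation} \label{equ-Phi}
\Phi(x,m)\Big(\sum_i \lambda_i b_i\Big) = \min_i \{ m\val(\lambda_i) + \langle u_i, x \rangle \}.
\end{equation}
We say that $(b_i, u_i)$ \emph{presents} $\Phi$ on $\sigma$. An \emph{integral graded piecewise linear map} is a map $\Phi: |\Sigma| \to \B(E)$ that is integral linear on each cone of $\Sigma$. A \emph{morphism} from $\Phi$ to $\Phi': |\Sigma| \to \B(E')$ is a linear map $F: E \to E'$ such that, at every $(x,m) \in |\Sigma|$,
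\begin{equation} \label{equ-morphism}
\Phi(x,m)(e) \leq \Phi'(x,m)(F(e)) \quad \text{for all } e \in E.
\end{equation}
\end{definition}

\emph{Integral piecewise affine maps} $\Phi_1: |\Sigma_1| \to \B_\aff(E)$ and their morphisms are defined in the same way, with $m=1$ and with the polyhedra $\Delta \in \Sigma_1$ in place of the cones. If $(b_i, u_i)$ presents $\Phi_1$ on $\Delta$, the \emph{linear part} of $\Phi_1$ on the recession cone of $\Delta$ is given by \eqref{equ-Phi} with $m=0$.

\section{Classification of toric vector bundles} \label{sec-main}

\subsection{Homogeneous bases}
Local equivariant triviality (\cite[Proposition 2.1.1]{Klyachko}, \cite[Section 4.1]{KMT}) is a case of the graded Nakayama lemma (cf.\ \cite{GW, Li, Perling}). We include the standard argument, which needs no information about orbits.

\begin{lemma} \label{lem-free}
A finitely generated projective graded $R_\sigma$-module $P$ has a homogeneous basis.
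\end{lemma}
\begin{proof}
The homogeneous non-units of $R_\sigma$ generate a proper ideal. Otherwise, taking components of degree zero would write $1$ as a sum of non-units in the degree zero part of $R_\sigma$, which is local. Let $\p$ be a prime ideal containing them.

A graded module $Q$ with $Q_\p = 0$ is zero. Indeed, a homogeneous $q \in Q$ is killed by some $f \notin \p$, hence by every homogeneous component of $f$. One of these components lies outside $\p$ and is therefore a unit.

Homogeneous elements generate $P$, so by Nakayama's lemma some of them, say $s_1, \ldots, s_r$, form a basis of the free module $P_\p$. They define a map $R_\sigma^r \to P$, which preserves degrees if the $i$-th generator is given degree $\deg s_i$. Its kernel and cokernel are graded and vanish at $\p$, so both are zero.
\end{proof}

\subsection{The module of an integral linear map}
For an integral linear map $\Phi$ on a cone $\sigma$, define $P_\sigma(\Phi) \subset E[M]$ by \eqref{equ-P}. This definition involves no choice of presentation.

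\begin{lemma} \label{lem-key}
Let $\Phi: \sigma \to \B(E)$ and $\Phi': \sigma \to \B(E')$ be integral linear, and let $(b_i, u_i)$ present $\Phi$.
\begin{itemize}
\item[(a)] $P_\sigma(\Phi) = \bigoplus_i R_\sigma\, \chi^{-u_i} b_i$.
\item[(b)] A linear map $F: E \to E'$ sends $P_\sigma(\Phi)$ into $P_\sigma(\Phi')$ if and only if \eqref{equ-morphism} holds at every $(x,m) \in \sigma$.
\item[(c)] If $E = E'$ and $P_\sigma(\Phi) = P_\sigma(\Phi')$, then $\Phi = \Phi'$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $e = \sum_i \lambda_i b_i$.

(a) Both sides are graded, so it suffices to test the elements $\chi^{-u}e$. The coordinates of $\chi^{-u}e$ in the $K[M]$-basis $(\chi^{-u_i}b_i)$ of $E[M]$ are $\lambda_i \chi^{u_i - u}$. By \eqref{equ-Phi}, we have $\chi^{-u}e \in P_\sigma(\Phi)$ exactly when $m\val(\lambda_i) + \langle u_i - u, x \rangle \geq 0$ for all $i$ and all $(x,m) \in \sigma$. By \eqref{equ-R}, this says that all the coordinates lie in $R_\sigma$.

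(b) The inequalities give the inclusion directly from \eqref{equ-P}. Conversely, the inclusion gives $\chi^{-u_i}F(b_i) \in P_\sigma(\Phi')$, that is, $\Phi'(x,m)(F(b_i)) \geq \langle u_i, x \rangle$ on $\sigma$. By the non-Archimedean inequality,
$$\Phi'(x,m)(F(e)) \geq \min_i \{ m\val(\lambda_i) + \Phi'(x,m)(F(b_i)) \} \geq \min_i \{ m\val(\lambda_i) + \langle u_i, x \rangle \} = \Phi(x,m)(e).$$

(c) Apply (b) to the identity of $E$ in both directions.
\end{proof}

\subsection{Main theorems}
Theorem \ref{th-intro} is the combination of the next three statements. The first is the classification itself. The other two translate it to the generic fiber and to complete fans.

\begin{theorem} \label{th-main}
For every integral graded piecewise linear map $\Phi: |\Sigma| \to \B(E)$, the modules $P_\sigma(\Phi)$ define a toric vector bundle $\E_\Phi$ on $\X_\Sigma$ with fiber $E$ at $x_0$. The functor $\Phi \mapsto \E_\Phi$, $F \mapsto F$, is an equivalence of categories. In particular, it is a bijection on isomorphism classes.
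\end{theorem}

\begin{theorem} \label{th-generic}
Let $\rho \in \Sigma_0$ be a ray with primitive vector $(\nu, 0)$. The Klyachko filtration of $\E_\Phi|_{\X_\eta}$ at $\rho$ is $E^\rho_j = \{e \in E \mid \Phi(\nu, 0)(e) \geq j\}$, $j \in \Z$. The piecewise linear map of $\E_\Phi|_{\X_\eta}$ is the restriction $\Phi_0$ of $\Phi$ to $|\Sigma_0|$.
\end{theorem}

\begin{theorem} \label{th-complete}
Let $\Sigma$ be complete. Restriction to height $1$ is an isomorphism $\Phi \mapsto \Phi_1$ from the category of integral graded piecewise linear maps to that of integral piecewise affine maps, and $\Phi_0$ is the linear part of $\Phi_1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th-main}]
A presentation of $\Phi$ on $\sigma$ is also a presentation on every face of $\sigma$. So by Lemma \ref{lem-key}(a) the modules $P_\sigma(\Phi)$ are free of finite rank and satisfy \eqref{equ-family}, and $\E_\Phi$ is a toric vector bundle. By Lemma \ref{lem-key}(b), the morphisms $\Phi \to \Phi'$ and the morphisms $\E_\Phi \to \E_{\Phi'}$ are the same linear maps. Thus we have a fully faithful functor.

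Now let $\E = (E, (P_\sigma))$ be any toric vector bundle. By Lemma \ref{lem-free}, each $P_\sigma$ has a basis of the form $(\chi^{-u_i}b_i)$ with $u_i \in M$ and $b_i \in E$. It remains a basis of the localization $E[M]$, so $(b_i)$ is a basis of $E$. Let $\Phi_\sigma: \sigma \to \B(E)$ be the map presented by $(b_i, u_i)$. For every face $\tau$ of $\sigma$, Lemma \ref{lem-key}(a) and \eqref{equ-family} give
$$P_\tau(\Phi_\sigma) = R_\tau P_\sigma = P_\tau.$$
The right side does not depend on $\sigma$. Hence $\Phi_\sigma$ and $\Phi_{\sigma'}$ agree on $\tau = \sigma \cap \sigma'$, by Lemma \ref{lem-key}(c). The $\Phi_\sigma$ therefore define a map $\Phi$ on $|\Sigma|$, and $\E_\Phi = \E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-generic}]
The bundle $\E_\Phi|_{\X_\eta}$ is given by the modules $P_\sigma(\Phi)$ with $\sigma \in \Sigma_0$. By definition, Klyachko's subspace $E^\rho_j$ consists of the $e$ for which $\chi^{-u}e$ is a section over $\U_\rho$, where $\langle u, \nu \rangle = j$. So the first claim is \eqref{equ-P} for the cone $\rho$.

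Consequently, if $(b_i, u_i)$ presents $\Phi$ on $\sigma \in \Sigma_0$, then $E^\rho_j = \operatorname{span}\{b_i \mid \langle u_i, \nu \rangle \geq j\}$ for all rays $\rho$ of $\sigma$. The piecewise linear map that \cite{KM-tpb, KM-val} attach to filtrations of this form sends $(x,0) \in \sigma$ to the valuation $\sum_i \lambda_i b_i \mapsto \min\{\langle u_i, x \rangle \mid \lambda_i \neq 0\}$. This is $\Phi(x,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-complete}]
Let $\Phi_1$ be an integral piecewise affine map on $|\Sigma_1| = N_\R$. For a cone $\sigma \in \Sigma \setminus \Sigma_0$ with slice $\Delta \in \Sigma_1$, a presentation of $\Phi_1$ on $\Delta$ defines an integral linear extension $\Phi_\sigma$ to $\sigma$. We claim that every integral linear extension satisfies, for $e \neq 0$ and at the points of $\sigma$,
\begin{equation} \label{equ-extension}
\Phi_\sigma(x,m)(e) = m\, \Phi_1(x/m)(e) \quad (m>0), \qquad \Phi_\sigma(x,0)(e) = \lim_{t \to \infty} \frac{\Phi_1(tx)(e)}{t}.
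\end{equation}
The first formula is immediate from \eqref{equ-Phi}. For the second, put $f(p) = \Phi_1(p)(e)$. On each polyhedron of $\Sigma_1$, the function $f$ is a minimum of finitely many affine functions. These finitely many closed convex sets cover $N_\R$, so subdividing line segments shows that $f$ is Lipschitz on $N_\R$. If $(x,0) \in \sigma$ and $p \in \Delta$, then $p + tx \in \Delta$ for $t \geq 0$, and $f(p+tx)/t \to \Phi_\sigma(x,0)(e)$ by \eqref{equ-Phi}. Since $f(p+tx) - f(tx)$ is bounded, the claim follows.

The right sides in \eqref{equ-extension} depend only on $\Phi_1$, and by completeness every cone of $\Sigma$ is a face of a cone outside $\Sigma_0$. So the $\Phi_\sigma$ glue to the unique integral graded piecewise linear extension $\Phi$ of $\Phi_1$. By construction, $\Phi_0$ is the linear part of $\Phi_1$. Finally, \eqref{equ-extension} shows that \eqref{equ-morphism} at height $1$ implies \eqref{equ-morphism} at every height, so the two categories have the same morphisms.
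\end{proof}

\begin{remark}[Signs]
We attach the value $\langle u_i, x \rangle$ to the basis section $\chi^{-u_i}b_i$, whereas \cite[Section 4.3]{KMT} writes this section as $\chi^{u_i}b_i$. The minus sign is needed for the map to be independent of the basis. For example, let $N = \Z$ and let $\sigma$ be the ray through $(1,1)$. Then $\varpi^{-1}\chi$ is a unit of $R_\sigma$, so $b$ and $\chi \cdot \varpi^{-1}b$ generate the same module. The first generator gives $\Phi(1,1)(b) = 0$, so the second must give $\Phi(1,1)(\varpi^{-1}b) = -1$.
\end{remark}

\section{Equivariant splitting} \label{sec-splitting}
The splitting criterion of \cite[Section 5]{KMT} can be read off from the description of morphisms.

\begin{corollary}
The bundle $\E_\Phi$ is equivariantly a direct sum of toric line bundles if and only if a single extended apartment contains the image of $\Phi$. If $\Sigma$ is complete, it is enough that one contains the image of $\Phi_1$.
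\end{corollary}
\begin{proof}
The bundle splits exactly when $E$ has a basis whose coordinate projections $\pi_i: E \to E$ are endomorphisms of $\E_\Phi$. By Theorem \ref{th-main}, this means that $v(e) \leq \min_i v(\pi_i(e))$ for all $e \in E$ and all $v$ in the image of $\Phi$. The reverse inequality always holds, so the condition says that each such $v$ lies in the extended apartment of the basis. For complete $\Sigma$, Theorem \ref{th-complete} allows us to test at height $1$ only.
\end{proof}

\end{document}
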